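\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\graph}{graph}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SP}{\widetilde{S_P}}

\begin{document}

\title[Anosov representations over closed subflows: a short proof]{A short proof of the characterizations of Anosov representations over closed subflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wang's theorem that four definitions of an Anosov representation over a closed subflow are equivalent and describe an open set of representations. Given the geodesic flow of a hyperbolic group, the proof needs only the Morse lemma and linear algebra. In particular, the Bochi--Gourmelon criterion for domination is not quoted. Its main step is replaced by a comparison of volume growth at times $t$ and $2t$. The Cartan property and the H\"older continuity of the limit maps follow from the same estimates.
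\end{abstract}

\maketitle

\section{Introduction}

Anosov representations, due to Labourie \cite{Lab} and extended to all hyperbolic groups by Guichard--Wienhard \cite{GW}, play in higher rank the role that convex-cocompact representations play in rank one. Bochi--Potrie--Sambarino \cite{BPS} described them by singular value gaps and by dominated splittings over the geodesic flow. Some representations that need not be discrete, such as Minsky's primitive-stable representations \cite{Min}, behave in the same way along part of that flow. Wang \cite{Wang} developed the theory in this setting, and Tholozan--Wang \cite{TW} later applied it to surface groups. The purpose of this paper is to simplify the proof of the main theorem of \cite{Wang}.

Let $\Gamma$ be a hyperbolic group with a fixed Cayley graph and word length $|\cdot|$. Let $P$ be a closed, $\Gamma$-invariant subset of the space $\partial^{(2)}\Gamma$ of pairs of distinct boundary points, and let $\Pi_1(P),\Pi_2(P)\subset\partial\Gamma$ be its two projections. The group acts on $\partial^{(2)}\Gamma\times\R$, commuting with the flow $\phi^t(x,y,s)=(x,y,s+t)$ (see Theorem \ref{flow}). For $z=(x,y,s)$ we write $z^+=x$ and $z^-=y$. Put $\SP=P\times\R$ and $S_P=\SP/\Gamma$.

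Let $\rho:\Gamma\to\GL(d,\R)$ be a representation and let $1\leqslant k<d$. We treat objects on the flat bundle $E_\rho$ of $\rho$ as equivariant objects on the cover. Thus a metric on $E_\rho$ is a continuous family of Euclidean norms $\|\cdot\|_z$ on $\R^d$ with $\|\rho(\gamma)v\|_{\gamma z}=\|v\|_z$, and the parallel flow $\psi^t_z$ is the identity map from $(\R^d,\|\cdot\|_z)$ to $(\R^d,\|\cdot\|_{\phi^tz})$. We write $\sigma_1\geqslant\dots\geqslant\sigma_d$ for singular values and $m(A)=\min_{\|v\|=1}\|Av\|$.

The representation is \emph{$k$-Anosov over $S_P$} if there are $C,\mu>0$ such that
\begin{equation}\label{anosov}
\frac{\sigma_{d-k+1}(\psi^t_z)}{\sigma_{d-k}(\psi^t_z)}\leqslant Ce^{-\mu t}\qquad(z\in\SP,\ t\geqslant0).
\end{equation}
A \emph{$k$-dominated splitting over $S_P$} is a continuous, equivariant decomposition $\R^d=E^s_z\oplus E^u_z$, $z\in\SP$, which is constant along flow lines, has $\dim E^s_z=k$, and satisfies, for some $C,\mu>0$,
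\begin{equation}\label{delta}
\Delta(z,t):=\frac{\|\psi^t_z|_{E^s_z}\|}{m(\psi^t_z|_{E^u_z})}\leqslant Ce^{-\mu t}\qquad(z\in\SP,\ t\geqslant0).
\end{equation}
By cocompactness, neither notion depends on the metric.

For $\lambda\geqslant1$ and $\epsilon,b\geqslant0$, let $Q_{P,(\lambda,\epsilon,b)}$ consist of the $(\lambda,\epsilon)$-quasi-geodesics $l$ of the Cayley graph, defined on $\R$, with $(l(+\infty),l(-\infty))\in P$ and with $l(0)$ within distance $b$ of $\id$. The vertices $l(s)$, $s\geqslant0$, of these quasi-geodesics form the set $\Gamma^+_{P,(\lambda,\epsilon,b)}$, and their endpoints $l(+\infty)$ form the set $Q^{+\infty}_{P,(\lambda,\epsilon,b)}$. Put $\Gamma_P^+=\Gamma^+_{P,(1,0,0)}$. The representation is \emph{$k$-dominated on $\Gamma_P^+$} if there are $C,\mu>0$ such that
\[
\frac{\sigma_{k+1}(\rho(\gamma))}{\sigma_k(\rho(\gamma))}\leqslant Ce^{-\mu|\gamma|}\qquad(\gamma\in\Gamma_P^+).
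\]

Finally, call a pair of $\rho$-equivariant maps $\xi^k:\Pi_1(P)\to\Gr_k(\R^d)$ and $\xi_{d-k}:\Pi_2(P)\to\Gr_{d-k}(\R^d)$ \emph{admissible} if the planes $\xi^k(x)$ and $\xi_{d-k}(y)$ are transverse for every $(x,y)\in P$ and depend continuously on $(x,y)\in P$. As in \cite{CZZ,Wang}, such a pair is \emph{strongly dynamics preserving} if the following holds for all $\lambda,\epsilon,b$. Whenever $\gamma_n\in\Gamma^+_{P,(\lambda,\epsilon,b)}$, $\gamma_n\to x\in\partial\Gamma$ and $\gamma_n^{-1}\to y\in\partial\Gamma$, we have $\rho(\gamma_n)V\to\xi^k(x)$ for every $k$-plane $V$ transverse to $\xi_{d-k}(y)$. (We will see that necessarily $x\in\Pi_1(P)$ and $y\in\Pi_2(P)$.)

\begin{theorem}[Wang \cite{Wang}]\label{MT1}
The following conditions on $\rho:\Gamma\to\GL(d,\R)$ are equivalent.
\begin{itemize}
\item[(1)] $\rho$ is $k$-Anosov over $S_P$.
\item[(2)] $E_\rho$ has a $k$-dominated splitting over $S_P$.
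\item[(3)] $\rho$ is $k$-dominated on $\Gamma_P^+$.
\item[(4)] There is a unique admissible, strongly dynamics preserving pair $(\xi^k,\xi_{d-k})$.
\end{itemize}
The representations satisfying them form an open subset of $\Hom(\Gamma,\GL(d,\R))$.
\end{theorem}

We also recover the second theorem of \cite{Wang}. Here $U_k(g)$ is the span of the first $k$ left singular vectors of a matrix $g$, and $\partial\Gamma$ carries a visual metric.

\begin{theorem}[Wang \cite{Wang}]\label{MT2}
Suppose that $\rho$ satisfies the conditions of Theorem \ref{MT1}, and fix $\lambda,\epsilon,b$.
\begin{itemize}
\item[(1)] If $\gamma_n\in\Gamma^+_{P,(\lambda,\epsilon,b)}$ and $\gamma_n\to x\in\partial\Gamma$, then $U_k(\rho(\gamma_n))\to\xi^k(x)$.
\item[(2)] The map $\xi^k$ is H\"older continuous on $Q^{+\infty}_{P,(\lambda,\epsilon,b)}$, and $(\xi^k,\xi_{d-k})$ is H\"older continuous on compact subsets of $P$.
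\end{itemize}
\end{theorem}

The main difficulty is to show that a singular value gap makes the limiting slow and fast subspaces transverse. In \cite{Wang} this is imported from Bochi--Gourmelon \cite{BG}, whose proof uses Oseledets' theorem, and from \cite[Lemma 2.5]{BPS}. Proofs without ergodic theory were given by Blumenthal--Morris \cite{BM} and Quas--Thieullen--Zarrabi \cite{QTZ}; see also \cite[Appendix B]{Zhu}. The first two papers cover Banach spaces and give explicit bounds on the angle, at the cost of much longer arguments. Like them, we study the product of the top singular values, but we need only a qualitative statement. If the two subspaces meet at one point, they meet along its whole flow line. Each doubling of time along that line then loses an exponential factor of volume, so a finite growth rate $\chi$ satisfies $\chi\leqslant\chi-\mu/2$. We have not found this argument in the literature.

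The rest of the proof is shortened in three ways. First, one inequality (Lemma \ref{perturb}) produces the invariant subbundles and the limit maps together. Second, both directions of the equivalence with (4) come from one identity: the ratio $\Delta$ is the norm of a linear map acting on graphs (Lemma \ref{graph}). Third, openness follows by iterating two inequalities between quadratic forms, so we need neither to identify nearby flat bundles nor to find a fixed point of a graph transform.

Several ingredients are borrowed. The convergence of singular subspaces is the argument of Raghunathan \cite{Rag}, as used in \cite{BG}, and Lemma \ref{perturb} merges Lemmas A.4 and A.5 of \cite{BPS}. Lemma \ref{volume} is a rank one approximation of the kind used for the avalanche principle \cite{DK}. The comparison of the flow with the group follows \cite{BPS,Wang}. The use of indefinite quadratic forms to detect domination goes back to Lewowicz \cite{Lew} and Wojtkowski \cite{Woj}; see also \cite{AS}. Everything that we use from these sources is proved below.

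Section \ref{prelim} contains the preliminaries. We prove (1)$\Leftrightarrow$(3) in Section \ref{secgroup}, (1)$\Leftrightarrow$(2) in Section \ref{secsplit}, and (2)$\Leftrightarrow$(4) in Section \ref{secsdp}. Theorem \ref{MT2} is proved in Section \ref{secholder}, and openness in Section \ref{secstab}.

\section{Preliminaries}\label{prelim}

\subsection{Hyperbolic groups and the geodesic flow}

We quote two results. The first is the construction of the flow that appears in the statement of Theorem \ref{MT1}.

\begin{theorem}[Gromov \cite{Gro}, Mineyev {\cite[Theorem 60]{Mineyev}}]\label{flow}
The space $X=\partial^{(2)}\Gamma\times\R$ has a proper metric $d_X$ and an isometric, properly discontinuous, cocompact $\Gamma$-action which commutes with $\phi$ and covers the action on $\partial^{(2)}\Gamma$. For a base point $o\in X$, the map $\gamma\mapsto\gamma o$ is a quasi-isometry. The flow lines $t\mapsto\phi^tz$ are quasi-geodesics from $z^-$ to $z^+$, with uniform constants.
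\end{theorem}

\begin{lemma}[Morse lemma, {\cite[Chapter 5]{GH}, \cite[Chapter III.H]{BH}}]
In the Cayley graph, two $(\lambda,\epsilon)$-quasi-geodesic lines with the same endpoints are at Hausdorff distance bounded in terms of $\lambda,\epsilon$. Two such rays with the same endpoint are at Hausdorff distance bounded in terms of $\lambda,\epsilon$ and the distance between their origins.
\end{lemma}

We apply the Morse lemma to flow lines by identifying $\gamma$ with $\gamma o$.

Let $I_{z,w}$ be the identity map from $(\R^d,\|\cdot\|_z)$ to $(\R^d,\|\cdot\|_w)$. The pairs $(z,w)$ with $d_X(z,w)\leqslant D$ form a compact set modulo $\Gamma$, so
\begin{equation}\label{bounded}
\sup\{\|I_{z,w}\|: d_X(z,w)\leqslant D\}<\infty\qquad\text{for every }D.
\end{equation}
Since $\psi^t_z=I_{z,\phi^tz}$, there is $L\geqslant1$ with $\|\psi^t_z\|\leqslant L^{|t|+1}$ for all $z$ and all $t\in\R$.

\subsection{Singular values and Grassmannians}

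From now on $p=d-k$. Let $\pi_W$ denote the orthogonal projection onto a subspace $W$ of a Euclidean space. The distance between subspaces of equal dimension is
\[
\delta(W,W')=\|\pi_W-\pi_{W'}\|=\max\{\dist(v,W'):v\in W,\ \|v\|=1\}.
\]
We write $\delta_z$ when the norm is $\|\cdot\|_z$. The standard norm of $\R^d$ is $|\cdot|$.

For an isomorphism $A$ between Euclidean spaces of dimension $d$, put
\[
r(A)=\frac{\sigma_{p+1}(A)}{\sigma_p(A)},\qquad \kappa(A)=\|A\|\,\|A^{-1}\|,\qquad \omega(A)=\sigma_1(A)\cdots\sigma_p(A)=\|{\wedge^p}A\|.
\]
Let $S(A)$ be the span of the last $k$ right singular vectors, and $U(A)$ the span of the first $p$ left singular vectors. These planes are unique and vary continuously where $r(A)<1$; elsewhere any choice will do. For a matrix $g$ we have $r(g^{-1})=\sigma_{k+1}(g)/\sigma_k(g)$ and $S(g^{-1})=U_k(g)$. We use the min-max formulas
\begin{equation}\label{minmax}
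\sigma_p(A)=\max_{\dim W=p}m(A|_W),\qquad \sigma_{p+1}(A)=\min_{\dim W=k}\|A|_W\|,
\end{equation}
and two inequalities that are read off from the singular value decomposition:
\begin{equation}\label{expand}
\|Av\|\geqslant\sigma_p(A)\dist(v,S(A)),\qquad \|A^{-1}v\|\geqslant\sigma_{p+1}(A)^{-1}\dist(v,U(A)).
\end{equation}

\begin{lemma}\label{perturb}
If $A'=GAH$ is a composition of isomorphisms, then both $r(A')$ and $\delta(H\,S(A'),S(A))$ are at most $\kappa(G)\kappa(H)\,r(A)$.
\end{lemma}

\begin{proof}
By \eqref{minmax}, $\sigma_{p+1}(A')\leqslant\|G\|\|H\|\sigma_{p+1}(A)$ and $\sigma_p(A)\leqslant\|G^{-1}\|\|H^{-1}\|\sigma_p(A')$. This bounds $r(A')$. For a unit vector $v\in H\,S(A')$,
\[
\|Av\|=\|G^{-1}A'H^{-1}v\|\leqslant\|G^{-1}\|\,\sigma_{p+1}(A')\,\|H^{-1}\|\leqslant\kappa(G)\kappa(H)\sigma_{p+1}(A).
\]
Now apply \eqref{expand}.
\end{proof}

The next lemma says that $BA$ loses volume when $U(A)$ almost meets $S(B)$.

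\begin{lemma}\label{volume}
Let $A:V_0\to V_1$ and $B:V_1\to V_2$ be isomorphisms. If a $k$-plane $F$ and a $p$-plane $F'$ of $V_1$ have nonzero intersection, then
\[
\frac{\omega(BA)}{\omega(B)\,\omega(A)}\leqslant r(A)+r(B)+\delta(U(A),F')+\delta(S(B),F).
\]
\end{lemma}

\begin{proof}
Let $\pi=\pi_{U(A)}$ and $\pi'=\pi_{S(B)^\perp}$, and denote $p$-th exterior powers by a hat. The two largest singular values of $\hat A$ are $\omega(A)$ and $r(A)\omega(A)$, and $\hat\pi$ projects onto its first left singular direction. Hence $\|(1-\hat\pi)\hat A\|=r(A)\omega(A)$. Likewise $\|\hat B(1-\hat\pi')\|=r(B)\omega(B)$. From
\[
\hat B\hat A=\hat B(1-\hat\pi')\hat A+\hat B\hat\pi'(1-\hat\pi)\hat A+\hat B\hat\pi'\hat\pi\hat A
\]
we see that the quotient in the statement is at most $r(B)+r(A)+\|\hat\pi'\hat\pi\|$. All singular values of $\pi'\pi$ are at most $1$, and $\pi_{F^\perp}\pi_{F'}$ has rank less than $p$. Therefore
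\[
\|\hat\pi'\hat\pi\|\leqslant\sigma_p(\pi'\pi)\leqslant\|\pi'\pi-\pi_{F^\perp}\pi_{F'}\|\leqslant\delta(S(B),F)+\delta(U(A),F').\qedhere
\]
\end{proof}

Some statements will be obtained by \emph{time reversal}, that is, by exchanging $\phi^t$ with $\phi^{-t}$, $z^+$ with $z^-$, $k$ with $p$, and $E^s$ with $E^u$. We have $\psi^{-t}_z=(\psi^t_{\phi^{-t}z})^{-1}$ and $\sigma_j(A^{-1})=\sigma_{d+1-j}(A)^{-1}$. So time reversal preserves \eqref{anosov} and \eqref{delta}, and it turns $S(\psi^t_z)$ into $U(\psi^t_{\phi^{-t}z})$.

\section{Domination on the group and the Anosov condition}\label{secgroup}

\subsection{Returns}

The set $K_R=\{z\in\SP:d_X(z,o)\leqslant R\}$ is compact because $P$ is closed. An \emph{$R$-return} is a triple $(z,t,\gamma)$ with $t\geqslant0$, $\gamma\in\Gamma$, and both $z$ and $\gamma^{-1}\phi^tz$ in $K_R$.

\begin{lemma}\label{returns}\leavevmode
\begin{itemize}
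\item[(a)] There is $R$ such that, for all $z\in\SP$ and $t\geqslant0$, there is an $R$-return $(\beta^{-1}z,t,\gamma)$ with $\beta\in\Gamma$ and $\gamma\in\Gamma_P^+$.
\item[(b)] Given $\lambda,\epsilon,b$, there is $R$ such that every $\gamma\in\Gamma^+_{P,(\lambda,\epsilon,b)}$ occurs in an $R$-return, and $Q^{+\infty}_{P,(\lambda,\epsilon,b)}\subset\{z^+:z\in K_R\}$.
\item[(c)] Given $R$, there is $a\geqslant1$ with $t/a-a\leqslant|\gamma|\leqslant at+a$ for all $R$-returns.
\item[(d)] Let $(z_n,t_n,\gamma_n)$ be $R$-returns with $t_n\to\infty$, $z_n\to z$ and $\gamma_n^{-1}\phi^{t_n}z_n\to w$. Then $\gamma_n\to z^+$ and $\gamma_n^{-1}\to w^-$.
\end{itemize}
\end{lemma}

\begin{proof}
Here ``close'' means within a distance that depends only on the constants in the statement.

(a) Take a geodesic $l$ from $z^-$ to $z^+$ with $l(\mathbb Z)\subset\Gamma$. By the Morse lemma for lines, $z$ is close to a vertex $\beta=l(i)$. By the Morse lemma for rays, $\phi^tz$ is close to a vertex $l(j)$ with $j>i$. Put $\gamma=\beta^{-1}l(j)$. The geodesic $s\mapsto\beta^{-1}l(i+s)$ shows that $\gamma\in\Gamma_P^+$.

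(b) Let $l\in Q_{P,(\lambda,\epsilon,b)}$. The flow line with the same endpoints contains a point $z$ close to $l(0)$, hence close to $o$. By the Morse lemma for rays, each $l(s)$ with $s\geqslant0$ is close to some $\phi^tz$ with $t\geqslant0$.

(c) The numbers $d_X(o,\gamma o)$ and $d_X(z,\phi^tz)$ differ by at most $2R$. Apply Theorem \ref{flow}.

(d) By the Morse lemma, $\gamma_n$ is close to a geodesic ray from $\id$ to $z_n^+$. Since $|\gamma_n|\to\infty$ and $z_n^+\to z^+$, we get $\gamma_n\to z^+$. The triples $(\gamma_n^{-1}\phi^{t_n}z_n,t_n,\gamma_n^{-1})$ are $R$-returns of the reversed flow, which gives the second limit.
\end{proof}

\subsection{The equivalence}

Let $(z,t,\gamma)$ be an $R$-return. We can write $\rho(\gamma)^{-1}=G\,\psi^t_z\,H$, where $H$ is the identity map from $|\cdot|$ to $\|\cdot\|_z$, and $G$ is $\rho(\gamma)^{-1}$ viewed as a map from $\|\cdot\|_{\phi^tz}$ to $|\cdot|$. We have $\|v\|_{\phi^tz}=\|\rho(\gamma)^{-1}v\|_{\gamma^{-1}\phi^tz}$, and the norms over $K_R$ are uniformly comparable to $|\cdot|$. So $\kappa(G)$ and $\kappa(H)$ are bounded. Lemma \ref{perturb}, applied in both directions, gives $C_R$ such that
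\begin{gather}
C_R^{-1}\,r(\psi^t_z)\leqslant r(\rho(\gamma)^{-1})\leqslant C_R\,r(\psi^t_z),\label{compare}\\
\delta_z\big(U_k(\rho(\gamma)),S(\psi^t_z)\big)\leqslant C_R\,r(\psi^t_z)\label{compareU}
\end{gather}
for all $R$-returns.

\begin{proposition}
Conditions (1) and (3) of Theorem \ref{MT1} are equivalent.
\end{proposition}

\begin{proof}
Condition (1) says that $r(\psi^t_z)$ decays exponentially in $t$. Condition (3) says that $r(\rho(\gamma)^{-1})$ decays exponentially in $|\gamma|$ on $\Gamma_P^+$. In view of \eqref{compare} and Lemma \ref{returns}(c), the implication (1)$\Rightarrow$(3) follows from Lemma \ref{returns}(b). The converse follows from Lemma \ref{returns}(a), since $r(\psi^t_z)$ is $\Gamma$-invariant in $z$.
\end{proof}

\section{The dominated splitting and the limit maps}\label{secsplit}

\begin{theorem}\label{split}
Conditions (1) and (2) of Theorem \ref{MT1} are equivalent. When they hold, the dominated splitting is unique, and $E^s_z=\xi^k(z^+)$, $E^u_z=\xi_{d-k}(z^-)$ for an admissible pair $(\xi^k,\xi_{d-k})$.
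\end{theorem}

\begin{proof}
We assume \eqref{anosov} in the first three steps.

\medskip\noindent\emph{Step 1: the limit maps.}
For $0\leqslant s\leqslant1$ we have $\psi^{t+s}_z=\psi^s_{\phi^tz}\psi^t_z$, so Lemma \ref{perturb} gives
\[
\delta_z\big(S(\psi^{t+s}_z),S(\psi^t_z)\big)\leqslant L^4Ce^{-\mu t}.
\]
Summing a geometric series, and then reversing time, we obtain a $k$-plane $E^s_z$, a $p$-plane $E^u_z$ and a constant $C_1$ with
\begin{equation}\label{limit}
\delta_z\big(S(\psi^t_z),E^s_z\big)\leqslant C_1e^{-\mu t},\qquad
\delta_z\big(U(\psi^t_{\phi^{-t}z}),E^u_z\big)\leqslant C_1e^{-\mu t}
\end{equation}
for all $z\in\SP$ and $t\geqslant0$. When $Ce^{-\mu t}<1$, the approximating planes are continuous and equivariant in $z$. Hence so are the limits.

Suppose that $z,w\in\SP$ and $w^+=z^+$. By the Morse lemma there are $t_n,s_n\to\infty$ such that $d_X(\phi^{t_n}z,\phi^{s_n}w)$ is bounded. We have
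\[
\psi^{s_n}_w=I_{\phi^{t_n}z,\phi^{s_n}w}\;\psi^{t_n}_z\;I_{w,z}.
\]
By \eqref{bounded} and Lemma \ref{perturb}, $\delta_z(S(\psi^{s_n}_w),S(\psi^{t_n}_z))\to0$, so $E^s_w=E^s_z$. Thus $E^s_z=\xi^k(z^+)$ for a map $\xi^k$ on $\Pi_1(P)$. By time reversal, $E^u_z=\xi_{d-k}(z^-)$ for a map $\xi_{d-k}$ on $\Pi_2(P)$. In particular, both planes are constant along flow lines.

\medskip\noindent\emph{Step 2: transversality.}
Suppose that $E^s\cap E^u\neq0$ at one point, and therefore on its whole flow line $\mathcal L$. Put
\[
f(t)=\sup_{z\in\mathcal L}\log\omega(\psi^t_z),\qquad \chi=\limsup_{t\to+\infty}\frac{f(t)}{t}.
\]
Since $|f(t)|\leqslant p(t+1)\log L$, the number $\chi$ is finite. For $z\in\mathcal L$, apply Lemma \ref{volume} with $A=\psi^t_z$, $B=\psi^t_{\phi^tz}$, $F=E^s_{\phi^tz}$ and $F'=E^u_{\phi^tz}$. By \eqref{anosov} and \eqref{limit}, its right-hand side is at most $2(C+C_1)e^{-\mu t}$. As $BA=\psi^{2t}_z$, we get
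\[
f(2t)\leqslant2f(t)-\mu t+\log(2C+2C_1).
\]
Dividing by $2t$ and taking upper limits gives $\chi\leqslant\chi-\mu/2$, a contradiction. So the pair $(\xi^k,\xi_{d-k})$ is admissible.

\medskip\noindent\emph{Step 3: domination.}
By continuity and cocompactness, there is $c>0$ such that, in the norm $\|\cdot\|_z$, each unit vector of $E^s_z$ or $E^u_z$ is at distance at least $2c$ from the other plane. Take $t$ with $C_1e^{-\mu t}\leqslant c$. By \eqref{limit}, unit vectors of $E^u_z$ are at distance at least $c$ from $S(\psi^t_z)$, and unit vectors of $E^s_{\phi^tz}$ are at distance at least $c$ from $U(\psi^t_z)$. Now \eqref{expand} gives
\[
m(\psi^t_z|_{E^u_z})\geqslant c\,\sigma_p(\psi^t_z),\qquad \|\psi^t_z|_{E^s_z}\|\leqslant c^{-1}\sigma_{p+1}(\psi^t_z).
\]
Thus $\Delta(z,t)\leqslant c^{-2}Ce^{-\mu t}$. The remaining times form a bounded interval, on which $\Delta(z,t)\leqslant L^{2t+2}$. This proves (2).

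\medskip\noindent\emph{Step 4: the converse and uniqueness.}
Let $F^s\oplus F^u$ be any $k$-dominated splitting, with ratio $\Delta$ as in \eqref{delta}. By \eqref{minmax}, $r(\psi^t_z)\leqslant\Delta(z,t)$, which proves (1). By \eqref{expand} and \eqref{minmax},
\[
\delta_z\big(F^s_z,S(\psi^t_z)\big)\leqslant\frac{\|\psi^t_z|_{F^s_z}\|}{\sigma_p(\psi^t_z)}\leqslant\Delta(z,t)\longrightarrow0.
\]
So $F^s=E^s$, and $F^u=E^u$ by time reversal.
\end{proof}

\section{Strongly dynamics preserving limit maps}\label{secsdp}

Let $(\zeta^k,\zeta_{d-k})$ be any admissible pair. It defines a continuous, equivariant, flow-invariant splitting $E^s_z=\zeta^k(z^+)$, $E^u_z=\zeta_{d-k}(z^-)$. Define $\Delta$ by the quotient in \eqref{delta}. This function is $\Gamma$-invariant in $z$, and
\[
\Delta(z,t+s)\leqslant\Delta(z,t)\,\Delta(\phi^tz,s),\qquad \Delta(z,t)\leqslant L^{2t+2}.
\]
Hence the splitting is dominated if and only if $\sup_z\Delta(z,t)\to0$ as $t\to+\infty$.

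\begin{lemma}\label{graph}
Let $(z_n,t_n,\gamma_n)$ be $R$-returns with $z_n\to z$ and $w_n:=\gamma_n^{-1}\phi^{t_n}z_n\to w$. Then $\Delta(z_n,t_n)\to0$ if and only if $\rho(\gamma_n)V\to E^s_z$ for every $k$-plane $V$ transverse to $E^u_w$.
\end{lemma}

\begin{proof}
By continuity and transversality, we can choose $h_n\to h$ in $\GL(d,\R)$ such that $h_n$ maps the two factors of $\R^k\oplus\R^p$ isometrically onto $E^s_{z_n}$ and $E^u_{z_n}$, for the norm $\|\cdot\|_{z_n}$. Choose $h_n'\to h'$ in the same way at $w_n$. By equivariance,
\[
h_n^{-1}\rho(\gamma_n)h_n'=\begin{pmatrix}a_n&0\\0&b_n\end{pmatrix}.
\]
Since $\|v\|_{\phi^{t_n}z_n}=\|\rho(\gamma_n)^{-1}v\|_{w_n}$, the restrictions of $\psi^{t_n}_{z_n}$ to $E^s_{z_n}$ and $E^u_{z_n}$ have the same singular values as $a_n^{-1}$ and $b_n^{-1}$ respectively. Therefore
\[
\Delta(z_n,t_n)=\|a_n^{-1}\|\,\|b_n\|=\|\Lambda_n\|,
\]
where $\Lambda_n$ is the linear map $f\mapsto b_nfa_n^{-1}$ of $\Hom(\R^k,\R^p)$. The last equality is seen by testing on maps $f$ of rank one.

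The $k$-planes transverse to $E^u_w$ are the planes $V=h'(\graph f)$ with $f\in\Hom(\R^k,\R^p)$. For large $n$, such a plane can be written as $h'_n(\graph f_n)$ with $f_n\to f$, and then
\[
\rho(\gamma_n)V=h_n(\graph\Lambda_nf_n).
\]
So $\rho(\gamma_n)V\to E^s_z$ if and only if $\Lambda_nf_n\to0$. This holds for every $f$ if $\|\Lambda_n\|\to0$. Conversely, suppose that it holds for each element $f$ of a basis of $\Hom(\R^k,\R^p)$. The corresponding $f_n$ form bases converging to that basis, so $\|\Lambda_n\|\to0$.
\end{proof}

\begin{theorem}
An admissible pair is strongly dynamics preserving if and only if its splitting is dominated. Consequently, conditions (2) and (4) of Theorem \ref{MT1} are equivalent.
\end{theorem}

\begin{proof}
Let $\gamma_n\in\Gamma^+_{P,(\lambda,\epsilon,b)}$ with $\gamma_n\to x$ and $\gamma_n^{-1}\to y$. By Lemma \ref{returns}(b),(c), there are $R$-returns $(z_n,t_n,\gamma_n)$ with $t_n\to\infty$. Every subsequence has a further subsequence along which $z_n\to z$ and $w_n\to w$ in $K_R$. By Lemma \ref{returns}(d), $x=z^+\in\Pi_1(P)$ and $y=w^-\in\Pi_2(P)$. If the splitting is dominated, Lemma \ref{graph} shows that $\rho(\gamma_n)V\to\zeta^k(x)$ along this further subsequence, for every $V$ transverse to $\zeta_{d-k}(y)$. Hence the whole sequence converges, and the pair is strongly dynamics preserving.

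If the splitting is not dominated, there are $z_n$ and $t_n\to\infty$ with $\inf_n\Delta(z_n,t_n)>0$. By Lemma \ref{returns}(a), after translating the $z_n$ we have $R$-returns $(z_n,t_n,\gamma_n)$ with $\gamma_n\in\Gamma_P^+$. Pass to a subsequence with $z_n\to z$ and $w_n\to w$, so that $\gamma_n\to z^+$ and $\gamma_n^{-1}\to w^-$. By Lemma \ref{graph}, some $V$ transverse to $\zeta_{d-k}(w^-)$ has $\rho(\gamma_n)V\not\to\zeta^k(z^+)$. So the pair is not strongly dynamics preserving.

This proves the first assertion, and with it (4)$\Rightarrow$(2). Under (2), Theorem \ref{split} shows that exactly one admissible pair has a dominated splitting. This gives (4).
\end{proof}

\section{The Cartan property and H\"older continuity}\label{secholder}

\begin{proof}[Proof of Theorem \ref{MT2}]
Combine \eqref{compareU}, \eqref{limit} and Lemma \ref{returns}(c). For each $R$ we get $M_R,\nu_R>0$ such that every $R$-return $(z,t,\gamma)$ satisfies
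\begin{equation}\label{cartan}
\delta\big(U_k(\rho(\gamma)),\xi^k(z^+)\big)\leqslant M_R\,e^{-\nu_R|\gamma|},
\end{equation}
where $\delta$ refers to the standard norm.

(1) Choose $R$-returns $(z_n,t_n,\gamma_n)$. Every subsequence has a further subsequence as in Lemma \ref{returns}(d). Along it $z_n\to z$ with $z^+=x$, so $\xi^k(z_n^+)\to\xi^k(x)$ by continuity on $P$. Now apply \eqref{cartan}.

(2) Let $z_1,z_2\in K_R$ with $z_1^+\neq z_2^+$, and let $n$ be the integer part of the Gromov product $(z_1^+\cdot z_2^+)_{\id}$. By hyperbolicity, geodesic rays from $\id$ to $z_1^+$ and $z_2^+$ are uniformly close at time $n$. Let $\gamma$ be the $n$-th vertex of the first ray. By the Morse lemma, there are $R'$-returns $(z_1,t_1,\gamma)$ and $(z_2,t_2,\gamma)$, where $R'$ depends only on $R$. By \eqref{cartan},
\[
\delta\big(\xi^k(z_1^+),\xi^k(z_2^+)\big)\leqslant2M_{R'}\,e^{-\nu_{R'}n}.
\]
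The visual distance between $z_1^+$ and $z_2^+$ is comparable to a fixed power of $e^{-n}$. So $\xi^k$ is H\"older continuous on $\{z^+:z\in K_R\}$, which contains $Q^{+\infty}_{P,(\lambda,\epsilon,b)}$ for large $R$. By time reversal, $\xi_{d-k}$ is H\"older continuous on $\{z^-:z\in K_R\}$. Finally, if $P_0\subset P$ is compact, then $P_0\times\{0\}\subset K_R$ for some $R$.
\end{proof}

\section{Stability}\label{secstab}

The next theorem completes the proof of Theorem \ref{MT1}.

\begin{theorem}
If $\rho_0$ is $k$-Anosov over $S_P$, then so is every $\rho$ sufficiently close to $\rho_0$.
\end{theorem}

\begin{proof}
Let $\|\cdot\|_z$ and $E^s\oplus E^u$ be a metric and the dominated splitting for $\rho_0$. Choose $T>0$ with $\Delta(z,T)\leqslant1/2$ for all $z$. Writing $v=v^s+v^u$ in the splitting at $z$, put
\[
J_z(v)=\|v^u\|_z^2-\|v^s\|_z^2,\qquad c(z)=\|\psi^T_z|_{E^s_z}\|^2.
\]
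For $v\neq0$ and $\theta\in\{2,3\}$,
\[
J_{\phi^Tz}(v)\geqslant c(z)\big(4\|v^u\|_z^2-\|v^s\|_z^2\big)>\theta\,c(z)J_z(v).
\]
Fix $R$ with $\Gamma K_R=\SP$. By equivariance, the following holds for $\rho=\rho_0$, for every $R$-return $(z,T,\gamma)$:
\begin{equation}\label{forms}
J_{\gamma^{-1}\phi^Tz}\big(\rho(\gamma)^{-1}v\big)>\theta\,c(z)J_z(v)\qquad(v\neq0,\ \theta\in\{2,3\}).
\end{equation}
These returns involve finitely many $\gamma$ and form a compact set, and it suffices to consider $|v|=1$. So \eqref{forms} holds, with the same $J$ and $c$, for all $\rho$ in a neighborhood of $\rho_0$. Fix such a $\rho$.

Given $z_0\in K_R$, choose $\gamma_0=\id,\gamma_1,\gamma_2,\dots$ with $z_j:=\gamma_j^{-1}\phi^{jT}z_0\in K_R$. Each $(z_j,T,\gamma_j^{-1}\gamma_{j+1})$ is an $R$-return, ending at $z_{j+1}$. Put $A=\rho(\gamma_n)^{-1}$ and $c_n=c(z_0)\cdots c(z_{n-1})$. Iterating \eqref{forms} gives
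\[
J_{z_n}(Av)\geqslant\theta^nc_nJ_{z_0}(v)\qquad(v\in\R^d,\ \theta\in\{2,3\}).
\]
There is $M$ such that, for $z\in K_R$, we have $|J_z(v)|\leqslant M|v|^2$ on $\R^d$ and $|J_z(v)|\geqslant M^{-1}|v|^2$ on $E^s_z\cup E^u_z$. Taking $\theta=3$ and then $\theta=2$, we find
\begin{align*}
|Av|^2&\geqslant M^{-2}\,3^nc_n|v|^2&&\text{on the $p$-plane }E^u_{z_0},\\
|Av|^2&\leqslant M^{2}\,2^nc_n|v|^2&&\text{on the $k$-plane }A^{-1}E^s_{z_n}.
\end{align*}
By \eqref{minmax}, $r(A)\leqslant M^2(2/3)^{n/2}$.

Now measure $\psi$ with a metric on $E_\rho$. Since $(z_0,nT,\gamma_n)$ is an $R$-return, \eqref{compare} for $\rho$ gives $r(\psi^{nT}_{z_0})\leqslant C_RM^2(2/3)^{n/2}$. Lemma \ref{perturb} extends this bound, with a larger constant, to times between $nT$ and $(n+1)T$. By $\Gamma$-invariance it holds at every point of $\SP$. This is \eqref{anosov} for $\rho$.
\end{proof}

\end{document}
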